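\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Hd}{H^{\ast\mathrm{cop}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\head}[1]{\par\medskip\noindent{\scshape #1.}\ }
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1.}\ }

\title{The Double of a Crossed Hopf Coalgebra from One Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zunino's theorem that every finite-type crossed Hopf
group coalgebra has a unique quantum double. Each component of the double is
defined by one exchange relation, and the structure maps and the $R$-matrix
axioms follow from that relation. We also treat the semisimple case, where
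the modularity statement needs a qualification.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Crossed Hopf group coalgebras, or \textit{T-coalgebras}, were introduced by
Turaev~\cite{Tur} to produce invariants of $3$-manifolds equipped with a map
to $K(\pi,1)$. For this purpose one needs quasitriangular examples.
Zunino~\cite{Z1} obtained them by extending Drinfeld's double~\cite{Dr}. His
main theorem attaches to a finite-type T-coalgebra $H$ a unique
quasitriangular T-coalgebra $D(H)$ that factors as the product of the
coopposite inner dual $\Hd$ and the mirror $\overline H$, and whose
$R$-matrix consists of canonical elements.

The proof in~\cite{Z1} starts from a closed formula for the product. Separate
computations in group-indexed Sweedler notation then give associativity, the
multiplicativity of the comultiplication, of the counit and of the
conjugation, the intertwining property of $R$, and uniqueness. The related
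doubles of Virelizier~\cite{V2} and of Panaite and Staic~\cite{PS} are also
checked from product formulas. Delvaux, Van Daele and Wang~\cite{DV,DVW}
recover $D(H)$ from the theory of twisted tensor products of multiplier Hopf
algebras. The modules over the double are described by a center construction
in~\cite{Z2}.

Here we prove the theorem (Theorem~\ref{thm:main}), for any group and any
field, without a product formula. We define $D_\alpha(H)$ by generators and
the single relation~\eqref{e:E}, so it is associative by construction. To
obtain a structure map, we need only see that it respects this relation. The
intertwining property of $R$ is the same relation, read once for each of the
two families of generators, and uniqueness is the universal property of the
presentation. The remaining point is that the relation causes no collapse.
One explicit module shows this, and its verification takes a single antipode
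cancellation (Lemma~\ref{l:basis}). All Sweedler calculus in the proof takes
place in one ordinary Hopf algebra. We assume nothing about doubles, even for
$\pi=\{1\}$, nor about crossed products, cocycle twists or centers.

The individual devices have precedents. Hausser and Nill~\cite{HN} describe
the double, after constructing it as a diagonal crossed product, by a
generating matrix that flips the comultiplication. Our $\alpha$-pairs are a
crossed analog of this description and of the Drinfeld pairs of
Roy~\cite{Roy}. The argument for the comultiplication is the usual one for
$RTT$ relations~\cite{FRT}. In a module, \eqref{e:E} is a Yetter--Drinfeld
condition twisted by an automorphism, as in~\cite{Z2,PS}. The module in
Lemma~\ref{l:basis} is a twisted, graded form of the cofree Yetter--Drinfeld
module; see~\cite{CMZ}, \cite[Proposition~5.1]{Dav} and the examples
in~\cite[Section~2]{PS}. The short arguments for the antipode and for the
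invertibility of $R$ are those of~\cite{Z1}, as is the idea that the
intertwining axiom forces the product. Our contribution is to combine these
devices into a complete proof in the crossed case that avoids the long
computations.

Sections~\ref{s:T} and~\ref{s:dual} introduce the objects in the statement,
and Section~\ref{s:double} contains the proof. Section~\ref{s:ss} is a
supplement on the theorem of~\cite{Z1} about semisimple T-coalgebras. We
reprove it, and we show that its modularity assertion, although true for the
definition given in~\cite{Z1}, fails if all simple modules are required to
enter the $S$-matrix. References to~\cite{Z1} are to the arXiv version.

\section{T-coalgebras}\label{s:T}

We fix a field $\Bbbk$ and a group $\pi$. Algebras and their morphisms are
unital, and the zero algebra is allowed. The flip is denoted $\sigma$, and
superscripts, as in $X^{13}$, indicate the legs of a tensor product in which
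an element is placed.

\head{Basic definitions}
A \textit{T-coalgebra} is a family of algebras $\{H_\alpha\}_{\alpha\in\pi}$
with algebra morphisms
\[
 \Delta_{\alpha,\beta}\colon H_{\alpha\beta}\to H_\alpha\otimes H_\beta,\qquad
 \varepsilon\colon H_1\to\Bbbk,\qquad
 \varphi_\beta\colon H_\alpha\to H_{\beta\alpha\beta^{-1}}
\]
and linear maps $s_\alpha\colon H_\alpha\to H_{\alpha^{-1}}$. The algebra
morphisms are subject to
\begin{equation}\label{e:T}
\begin{gathered}
 (\Delta_{\alpha,\beta}\otimes\id)\Delta_{\alpha\beta,\gamma}
 =(\id\otimes\Delta_{\beta,\gamma})\Delta_{\alpha,\beta\gamma},\qquad
 (\varepsilon\otimes\id)\Delta_{1,\alpha}=\id
 =(\id\otimes\varepsilon)\Delta_{\alpha,1},\\
 \varphi_1=\id,\quad \varphi_\beta\varphi_\gamma=\varphi_{\beta\gamma},\quad
 \varepsilon\varphi_\gamma=\varepsilon,\quad
 \Delta_{\gamma\alpha\gamma^{-1},\gamma\beta\gamma^{-1}}\varphi_\gamma
 =(\varphi_\gamma\otimes\varphi_\gamma)\Delta_{\alpha,\beta}.
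\end{gathered}
\end{equation}
With $\mu_\alpha$ the product of $H_\alpha$, the \textit{antipode} $s$ is
subject to
\begin{equation}\label{e:s}
 \mu_\alpha(s_{\alpha^{-1}}\otimes\id)\Delta_{\alpha^{-1},\alpha}
 =\varepsilon(\cdot)1_\alpha
 =\mu_\alpha(\id\otimes s_{\alpha^{-1}})\Delta_{\alpha,\alpha^{-1}}.
\end{equation}
Being a two-sided convolution inverse, $s$ is determined by the other data.
A \textit{morphism} of T-coalgebras is a family of algebra morphisms
commuting with $\Delta$, $\varepsilon$, $\varphi$ and $s$. One calls $H$
\textit{finite-type} if each $H_\alpha$ has finite dimension, and
\textit{totally finite} if $\bigoplus_\alpha H_\alpha$ has. In the
finite-type case $s$ is bijective~\cite[Corollary~3.7]{V1}.

\head{Quasitriangular T-coalgebras}
Consider the algebra morphisms
\[
 \Delta'_{\alpha,\beta}
 =\sigma(\varphi_{\alpha^{-1}}\otimes\id)\Delta_{\alpha\beta\alpha^{-1},\alpha}
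 \colon H_{\alpha\beta}\to H_\alpha\otimes H_\beta .
\]
A T-coalgebra is \textit{quasitriangular} when it carries an
\textit{$R$-matrix}, that is, invertible elements
$R_{\alpha,\beta}\in H_\alpha\otimes H_\beta$ with
\begin{subequations}\label{e:R}
\begin{align}
 R_{\alpha,\beta}\,\Delta_{\alpha,\beta}(x)
  &=\Delta'_{\alpha,\beta}(x)\,R_{\alpha,\beta}
  \qquad(x\in H_{\alpha\beta}),\label{e:Ra}\\
 (\id\otimes\Delta_{\beta,\gamma})R_{\alpha,\beta\gamma}
  &=R_{\alpha,\gamma}^{13}R_{\alpha,\beta}^{12},\label{e:Rb}\\
 (\Delta_{\alpha,\beta}\otimes\id)R_{\alpha\beta,\gamma}
  &=\bigl((\varphi_\beta\otimes\id)R_{\beta^{-1}\alpha\beta,\gamma}\bigr)^{13}
    R_{\beta,\gamma}^{23},\label{e:Rc}\\
 (\varphi_\gamma\otimes\varphi_\gamma)R_{\alpha,\beta}
  &=R_{\gamma\alpha\gamma^{-1},\gamma\beta\gamma^{-1}}.\label{e:Rd}
\end{align}
\end{subequations}

\head{The mirror}
Turaev's \textit{mirror}~\cite{Tur} of $H$ is the T-coalgebra $\overline H$
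with the counit and conjugation of $H$ and with
\[
 \overline H_\alpha=H_{\alpha^{-1}},\qquad
 \overline\Delta_{\alpha,\beta}
  =(\varphi_\beta\otimes\id)\Delta_{\beta^{-1}\alpha^{-1}\beta,\beta^{-1}},\qquad
 \overline s_\alpha=\varphi_\alpha s_{\alpha^{-1}}.
\]

\section{The inner dual and the canonical elements}\label{s:dual}

From now on $H$ is a finite-type T-coalgebra.

\head{The coopposite inner dual}
Transposing the structure of $H$ makes $A=\bigoplus_{\gamma}H_\gamma^*$ an
ordinary Hopf algebra. We write $\Delta(f)=f_{(1)}\otimes f_{(2)}$ for its
comultiplication and $S$ for its antipode. For $f\in H_\gamma^*$ and
$g\in H_\delta^*$, the elements $fg\in H_{\gamma\delta}^*$,
$\Delta(f)\in H_\gamma^*\otimes H_\gamma^*$ and $S(f)\in H_{\gamma^{-1}}^*$
are given by
\[
 fg=(f\otimes g)\circ\Delta_{\gamma,\delta},\qquad
 \langle f_{(1)},h\rangle\langle f_{(2)},k\rangle=\langle f,kh\rangle,\qquad
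 S(f)=f\circ s_\gamma^{-1}.
\]
The unit of $A$ is the counit of $H$, and the counit of $A$ is
$\varepsilon(f)=\langle f,1_\gamma\rangle$. The group $\pi$ acts on $A$ by
the Hopf automorphisms $\psi_\beta(f)=f\circ\varphi_{\beta^{-1}}$. The
\textit{coopposite inner dual} $\Hd$ is the T-coalgebra in which every
component is $A$, with structure maps $\Delta$, $\varepsilon$, $\psi$, $S$.
We regard $h\in H_\gamma$ as a linear form on $A$ vanishing on the summands
other than $H_\gamma^*$.

\head{The canonical elements}
Given dual bases $(e_n)$ of $\overline H_\alpha$ and $(e^n)$ of
$H_{\alpha^{-1}}^*$, put
\[
 r_\alpha=\sum_n e_n\otimes e^n\in\overline H_\alpha\otimes A .
\]
This is the only element of $\overline H_\alpha\otimes H_{\alpha^{-1}}^*$
that returns $h$ when its second leg is evaluated at any
$h\in\overline H_\alpha$. The following lemma restates the definitions in
these terms.

\begin{lemma}\label{l:r}
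Each $r_\alpha$ is invertible, $(\varepsilon\otimes\id)r_1=1$, and
\begin{subequations}
\begin{align}
 (\id\otimes\Delta)r_\alpha&=r_\alpha^{13}r_\alpha^{12},\label{e:ra}\\
 (\varphi_\beta\otimes\psi_\beta)r_\alpha&=r_{\beta\alpha\beta^{-1}},\label{e:rb}\\
 (\overline\Delta_{\alpha,\beta}\otimes\id)r_{\alpha\beta}
  &=\bigl((\varphi_\beta\otimes\id)r_{\beta^{-1}\alpha\beta}\bigr)^{13}r_\beta^{23}
   =\bigl((\id\otimes\psi_\beta^{-1})r_\alpha\bigr)^{13}r_\beta^{23},\label{e:rc}\\
 (\overline\Delta{}'_{\alpha,\beta}\otimes\id)r_{\alpha\beta}
  &=r_\beta^{23}r_\alpha^{13}.\label{e:rd}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
We evaluate the legs that lie in $A$. The two products of $r_\alpha$ with
$(s_\alpha\otimes\id)r_{\alpha^{-1}}$ have second leg in $H_1^*$, and
by~\eqref{e:s} they give $\varepsilon(h)1$ at $h\in H_1$. So both equal
$1\otimes1$. Likewise $(\varepsilon\otimes\id)r_1$ gives $\varepsilon(h)$.
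Both sides of~\eqref{e:ra} give $kh$ at $h\otimes k$, and both sides
of~\eqref{e:rb} give $h$ at $h$. The first equality in~\eqref{e:rc},
evaluated at $h$, is the definition of $\overline\Delta_{\alpha,\beta}(h)$,
and the second follows from~\eqref{e:rb}. For the indices
$(\alpha\beta\alpha^{-1},\alpha)$, the middle term of~\eqref{e:rc} is
$((\varphi_\alpha\otimes\id)r_\beta)^{13}r_\alpha^{23}$. Applying
$\varphi_{\alpha^{-1}}$ to the first leg and flipping the first two legs
gives~\eqref{e:rd}.
\end{proof}

\section{The double of a finite-type T-coalgebra}\label{s:double}

\begin{thm}[Zunino]\label{thm:main}
For every finite-type T-coalgebra $H$ there is a quasitriangular T-coalgebra
$D(H)=\{D_\alpha\}_{\alpha\in\pi}$, with morphisms of T-coalgebras
$i\colon\overline H\to D(H)$ and $j\colon\Hd\to D(H)$, such that, for all
$\alpha,\beta\in\pi$,
\begin{itemize}
 \item[(a)] the map $p_\alpha\colon A\otimes\overline H_\alpha\to D_\alpha$,
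       $f\otimes h\mapsto j_\alpha(f)\,i_\alpha(h)$, is bijective;
 \item[(b)] $R_{\alpha,\beta}=(i_\alpha\otimes j_\beta)(r_\alpha)$.
\end{itemize}
Any two such triples $(D(H),i,j)$ are related by a unique isomorphism of
quasitriangular T-coalgebras compatible with $i$ and $j$.
\end{thm}

\begin{rmk}\label{r:inj}
By (a), $i_\alpha$ is always injective, and $j_\alpha$ is injective whenever
$\overline H_\alpha\ne0$, in particular for $\alpha=1$. These are the
embeddings required in~\cite[Section~5]{Z1}. The proviso is not stated there,
but it cannot be dropped, since $\overline H_\alpha=0$ forces $D_\alpha=0$.
Condition (b) is the formula for $R$ used in the proof in~\cite{Z1}; in the
statement printed there, $i$ and $j$ are interchanged.
\end{rmk}

\head{Construction of $D(H)$}
An \textit{$\alpha$-pair} in an algebra $M$ consists of algebra morphisms
$i\colon\overline H_\alpha\to M$ and $j\colon A\to M$ whose \textit{matrix}
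$V=(i\otimes\id)r_\alpha\in M\otimes A$ satisfies
\begin{equation}\label{e:E}
 V\,\bigl(j(f_{(1)})\otimes f_{(2)}\bigr)
 =\bigl(j(f_{(2)})\otimes\psi_\alpha^{-1}(f_{(1)})\bigr)\,V
 \qquad(f\in A).
\end{equation}
Expanding the second leg in a basis of $A$ turns~\eqref{e:E} into a family of
equations in $M$. Let $D_\alpha$ be the quotient of the free product of the
algebras $\overline H_\alpha$ and $A$ by these equations. It carries an
$\alpha$-pair $(i_\alpha,j_\alpha)$, whose matrix we call $V_\alpha$. Every
$\alpha$-pair in $M$ is the image of $(i_\alpha,j_\alpha)$ under a unique
algebra morphism $D_\alpha\to M$.

\begin{lemma}\label{l:basis}
The map $p_\alpha$ is bijective.
\end{lemma}

\begin{proof}
Write $\tau=\psi_\alpha^{-1}$.

\step{Surjectivity}
Since $f\otimes1=f_{(1)}\otimes f_{(2)}S(f_{(3)})$, relation~\eqref{e:E} gives
\[
 V_\alpha\,(j_\alpha(f)\otimes1)
 =\bigl(j_\alpha(f_{(2)})\otimes\tau(f_{(1)})\bigr)\,V_\alpha\,
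  \bigl(1\otimes S(f_{(3)})\bigr).
\]
Evaluating the second leg at $h\in\overline H_\alpha$, we find
\begin{equation}\label{e:order}
 i_\alpha(h)\,j_\alpha(f)
 =\sum_n\bigl\langle\tau(f_{(1)})\,e^n\,S(f_{(3)}),h\bigr\rangle\,
  j_\alpha(f_{(2)})\,i_\alpha(e_n).
\end{equation}
So the image of $p_\alpha$ is a subalgebra, and it contains the generators.

\step{Injectivity}
On $N=A\otimes H_{\alpha^{-1}}^*$ define the operators
\[
 i(h)(a\otimes c)=\langle c_{(1)},h\rangle\,a\otimes c_{(2)},\qquad
 j(f)(a\otimes c)=f_{(2)}a\otimes\tau(f_{(1)})\,c\,S(f_{(3)}).
\]
For $f\in H_\gamma^*$, the last factor has degree
$(\alpha^{-1}\gamma\alpha)\alpha^{-1}\gamma^{-1}=\alpha^{-1}$, as it should.
The first formula is an action of $\overline H_\alpha$ by the definition of
the coalgebra $A$. The second is an action of $A$ because $\Delta$ and $\tau$
preserve products and $S$ reverses them.

The matrix $V\in\End(N)\otimes A$ acts on $N\otimes A$ by
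$a\otimes c\otimes b\mapsto a\otimes c_{(2)}\otimes c_{(1)}b$. It suffices to
test~\eqref{e:E} on the vectors $a\otimes c\otimes1$. The left-hand side
yields
\[
 f_{(3)}a\otimes\tau(f_{(2)})\,c_{(2)}S(f_{(4)})
 \otimes\tau(f_{(1)})\,c_{(1)}S(f_{(5)})f_{(6)}.
\]
After cancelling $S(f_{(5)})f_{(6)}$, this is
$j(f_{(2)})(a\otimes c_{(2)})\otimes\tau(f_{(1)})c_{(1)}$, which is what the
right-hand side yields. Thus $(i,j)$ is an $\alpha$-pair and $N$ is a
$D_\alpha$-module. In this module
\[
 (\id\otimes\varepsilon)\bigl(p_\alpha(f\otimes h)\cdot(1\otimes c)\bigr)
 =\langle c,h\rangle f .
\]
Hence, if $p_\alpha(\sum_n f_n\otimes e_n)=0$, the choice $c=e^m$ shows that
$f_m=0$ for every $m$.
\end{proof}

\begin{prop}\label{p:T}
The algebras $D_\alpha$ form a T-coalgebra $D(H)$ for which $i$ and $j$ are
morphisms.
\end{prop}

\begin{proof}
We obtain $\Delta$, $\varepsilon$ and $\varphi$ from the universal property.

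\step{Comultiplication}
Consider the morphisms
$(i_\alpha\otimes i_\beta)\overline\Delta_{\alpha,\beta}$ and
$(j_\alpha\otimes j_\beta)\Delta$ with values in $D_\alpha\otimes D_\beta$.
By~\eqref{e:rc}, their matrix is $U^{13}V_\beta^{23}$, where
$U=(\id\otimes\psi_\beta^{-1})V_\alpha$. Omitting $j_\alpha$ and $j_\beta$,
and using~\eqref{e:E} first for $\beta$ and then for $\alpha$, we get
\begin{align*}
 U^{13}V_\beta^{23}\,(f_{(1)}\otimes f_{(2)}\otimes f_{(3)})
 &=U^{13}\bigl(f_{(1)}\otimes f_{(3)}\otimes\psi_\beta^{-1}(f_{(2)})\bigr)V_\beta^{23}\\
 &=\bigl(f_{(2)}\otimes f_{(3)}\otimes\psi_{\alpha\beta}^{-1}(f_{(1)})\bigr)
   U^{13}V_\beta^{23}.
\end{align*}
So they form an $\alpha\beta$-pair, which defines
$\Delta_{\alpha,\beta}\colon D_{\alpha\beta}\to D_\alpha\otimes D_\beta$.

\step{Counit}
The counits of $\overline H$ and $A$ form a $1$-pair in $\Bbbk$: the matrix is
$1$, and~\eqref{e:E} reads $f=f$. This defines
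$\varepsilon\colon D_1\to\Bbbk$.

\step{Conjugation}
Let $\delta=\beta\alpha\beta^{-1}$. By~\eqref{e:rb}, the matrix of
$(i_\delta\varphi_\beta,\,j_\delta\psi_\beta)$ is
$(\id\otimes\psi_\beta^{-1})V_\delta$. Write~\eqref{e:E} in $D_\delta$ for
$\psi_\beta(f)$ and apply $\id\otimes\psi_\beta^{-1}$. Since
$\psi_\beta^{-1}\psi_\delta^{-1}\psi_\beta=\psi_\alpha^{-1}$, the result says
that we have an $\alpha$-pair. This defines
$\varphi_\beta\colon D_\alpha\to D_\delta$.

By construction, $i$ and $j$ commute with these three families of maps. The
axioms~\eqref{e:T} equate algebra morphisms, and they hold on the generators
because they hold in $\overline H$ and $\Hd$. So they hold in $D(H)$.

\step{Antipode}
Lemma~\ref{l:basis} allows us to define a linear map $s_\alpha$ by
\[
 s_\alpha\bigl(j_\alpha(f)\,i_\alpha(h)\bigr)
 =i_{\alpha^{-1}}(\overline s_\alpha(h))\,j_{\alpha^{-1}}(S(f)).
\]
Then $i$ and $j$ commute with the antipodes. Let $h\in H_1$, and let
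$h'\otimes h''$ denote $\overline\Delta_{\alpha^{-1},\alpha}(h)$ or
$\overline\Delta_{\alpha,\alpha^{-1}}(h)$, as appropriate. With $i$ and $j$
omitted, the outer terms of~\eqref{e:s} send $fh$ to
$\overline s(h')S(f_{(1)})f_{(2)}h''$ and
$f_{(1)}h'\,\overline s(h'')S(f_{(2)})$. Cancelling from the middle, we see
that both equal $\varepsilon(f)\varepsilon(h)1$.
\end{proof}

\head{The quasitriangular structure}
Define $R_{\alpha,\beta}$ by condition (b), so that
$R_{\alpha,\beta}=(\id\otimes j_\beta)V_\alpha$.

\begin{prop}\label{p:R}
The family $R$ is an $R$-matrix for $D(H)$.
\end{prop}

\begin{proof}
Since $r_\alpha$ is invertible, so is $R_{\alpha,\beta}$. Axioms
\eqref{e:Rb}, \eqref{e:Rc} and~\eqref{e:Rd} are the images of \eqref{e:ra},
\eqref{e:rc} and~\eqref{e:rb} under $i$ and $j$. The elements $x$
satisfying~\eqref{e:Ra} form a subalgebra of $D_{\alpha\beta}$, so we need
only consider generators.

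For $x=j_{\alpha\beta}(f)$, axiom~\eqref{e:Ra} is the image under
$\id\otimes j_\beta$ of the relation~\eqref{e:E} of $D_\alpha$.

For $x=i_{\alpha\beta}(h)$, we use the relation~\eqref{e:E} of $D_\beta$
instead. With $r_\alpha=\sum_n e_n\otimes e^n$, write it for $f=e^n$, tensor
on the left with $i_\alpha(e_n)$, and sum over $n$. By~\eqref{e:ra}, the
result is the Yang--Baxter equation
\[
 V_\beta^{23}V_\alpha^{13}R_{\alpha,\beta}^{12}
 =R_{\alpha,\beta}^{12}U^{13}V_\beta^{23}
 \qquad\text{in }D_\alpha\otimes D_\beta\otimes A,
\]
where again $U=(\id\otimes\psi_\beta^{-1})V_\alpha$. Now evaluate the third
leg at $h$. By~\eqref{e:rd} and~\eqref{e:rc}, $V_\beta^{23}V_\alpha^{13}$
becomes $\Delta'_{\alpha,\beta}(x)$ and $U^{13}V_\beta^{23}$ becomes
$\Delta_{\alpha,\beta}(x)$. This is~\eqref{e:Ra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{l:basis} and Propositions~\ref{p:T} and~\ref{p:R} give existence.
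Let $(T,i',j')$ be another solution. In $T$, axiom~\eqref{e:Ra} for $\beta=1$
and $x=j'_\alpha(f)$ is the image under $\id\otimes j'_1$ of
equation~\eqref{e:E} for $(i'_\alpha,j'_\alpha)$. As $j'_1$ is injective
(Remark~\ref{r:inj}), $(i'_\alpha,j'_\alpha)$ is an $\alpha$-pair. Hence
there is a unique algebra morphism $F_\alpha\colon D_\alpha\to T_\alpha$ with
$F_\alpha i_\alpha=i'_\alpha$ and $F_\alpha j_\alpha=j'_\alpha$. It is
bijective by~(a). The family $F$ commutes with $\Delta$, $\varepsilon$ and
$\varphi$, because it does so on generators. It therefore commutes with the
antipode, and it preserves $R$ by~(b).
\end{proof}

\begin{rmk}
The explicit description in~\cite{Z1} follows. Put
$h\circledast f=p_\alpha(f\otimes h)$. For $g\in H_\delta^*$ and
$h\in H_{\alpha^{-1}}$, let $h'\otimes h''\otimes h'''$ be the iterated
coproduct of $h$ in
$H_{\alpha^{-1}\delta\alpha}\otimes H_{\alpha^{-1}}\otimes H_{\delta^{-1}}$.
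The coefficient in~\eqref{e:order}, written for $g$, is
$\langle g_{(1)},\varphi_\alpha(h')\rangle\langle e^n,h''\rangle
\langle g_{(3)},s_\delta^{-1}(h''')\rangle$. Therefore
\[
 (h\circledast f)(k\circledast g)
 =h''k\circledast f\,\bigl\langle g,\,s_\delta^{-1}(h''')\,(\cdot)\,
  \varphi_\alpha(h')\bigr\rangle,
\]
which is Zunino's product.
\end{rmk}

\section{The double of a semisimple T-coalgebra}\label{s:ss}

In this section $\Bbbk$ has characteristic $0$. We first show that the double
is semisimple and ribbon, and then discuss modularity.

\head{Basic definitions}
A T-coalgebra is \textit{semisimple} if all its components are. In a
quasitriangular T-coalgebra $T$, write $R_{\alpha,\alpha^{-1}}=\xi\otimes\zeta$
(summation understood) and set
\[
 u_\alpha=s_{\alpha^{-1}}(\varphi_\alpha(\zeta))\,\xi,\qquad
 Q_{\alpha,\beta}=\bigl(\sigma(\varphi_{\alpha^{-1}}\otimes\id)
  R_{\alpha\beta\alpha^{-1},\alpha}\bigr)R_{\alpha,\beta}.
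\]
One calls $T$ \textit{ribbon} if it has a \textit{twist}, that is, invertible
elements $\theta_\alpha\in T_\alpha$ such that
$s_\alpha(\theta_\alpha)=\theta_{\alpha^{-1}}$ and, for $t\in T_\alpha$,
\begin{equation}\label{e:twist}
 \varphi_\alpha(t)=\theta_\alpha^{-1}t\theta_\alpha,\qquad
 \varphi_\beta(\theta_\alpha)=\theta_{\beta\alpha\beta^{-1}},\qquad
 \Delta_{\alpha,\beta}(\theta_{\alpha\beta})
 =(\theta_\alpha\otimes\theta_\beta)Q_{\alpha,\beta}.
\end{equation}
We use the following general facts, none of which concerns doubles.
\begin{itemize}
\item[(F1)] A semisimple Hopf algebra is finite-dimensional and
unimodular~\cite{Sw,Mon}. In characteristic $0$, a finite-dimensional Hopf
algebra is semisimple if and only if its antipode is an
involution~\cite{LR1,LR2}.
\item[(F2)] The antipode of a T-coalgebra reverses products and commutes with
$\varphi$. A finite-type T-coalgebra $T$ is semisimple if $T_1$ is~\cite{V1}.
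\item[(F3)] In a quasitriangular T-coalgebra~\cite[Section~6]{V1}, $u_\alpha$
is invertible and
\begin{gather*}
 R_{\alpha,\beta}^{-1}=(s_{\alpha^{-1}}\varphi_\alpha\otimes\id)R_{\alpha^{-1},\beta},
 \qquad (\id\otimes s_\beta)(R_{\alpha,\beta}^{-1})=R_{\alpha,\beta^{-1}},\\
 s_{\alpha^{-1}}s_\alpha\varphi_\alpha(t)=u_\alpha tu_\alpha^{-1},\qquad
 \varphi_\beta(u_\alpha)=u_{\beta\alpha\beta^{-1}},\\
 \Delta_{\alpha,\beta}(u_{\alpha\beta})=Q_{\alpha,\beta}^{-1}(u_\alpha\otimes u_\beta).
\end{gather*}
\end{itemize}

\begin{thm}[Zunino]\label{thm:ss}
Let $H$ be a semisimple finite-type T-coalgebra. Then $D(H)$ is semisimple
exactly when $H$ is totally finite. In that case $D_1$ is unimodular and
$\theta_\alpha=u_\alpha^{-1}$ is a twist for $D(H)$.
\end{thm}

\begin{proof}
If $H$ is not totally finite, $D_1\cong A\otimes H_1$ has infinite dimension,
so it is not semisimple by (F1). Suppose that $H$ is totally finite.

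\step{Semisimplicity}
The Hopf algebra $A^*$ is $\prod_\gamma H_\gamma^{\mathrm{op}}$ as an algebra,
so it is semisimple. By (F1), $S^2=\id$, that is,
$s_{\gamma^{-1}}s_\gamma=\id$ in $H$. The same then holds in $\overline H$.
Thus the algebra endomorphism $s_{\alpha^{-1}}s_\alpha$ of $D_\alpha$ fixes
the generators and is the identity. By (F1), $D_1$ is semisimple and
unimodular. By (F2), $D(H)$ is semisimple.

\step{Twist}
The conditions~\eqref{e:twist} now follow from (F3). It remains to show that
$w=s_{\alpha^{-1}}(u_{\alpha^{-1}})$ equals $u=u_\alpha$. Write
$R_{\alpha,\alpha}^{-1}=x\otimes y$. By (F3) and~\eqref{e:Rd},
\[
 x\otimes y=(\id\otimes s_{\alpha^{-1}})R_{\alpha,\alpha^{-1}}
 =(s_{\alpha^{-1}}\otimes\varphi_{\alpha^{-1}})R_{\alpha^{-1},\alpha},
\]
whence $u=\varphi_\alpha(y)x$ and $w=xy$. We have $ut=\varphi_\alpha(t)u$ for
$t\in D_\alpha$. Applying $s_{\alpha^{-1}}$ to the same identity for
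$\alpha^{-1}$ gives $wt=\varphi_\alpha(t)w$. So $c=wu^{-1}-1$ is central. If
$\tr$ is the trace of the regular representation of $D_\alpha$ and $z$ is
central, then
\[
 \tr(zwu^{-1})=\tr(zxyu^{-1})=\tr\bigl(zxu^{-1}\varphi_\alpha(y)\bigr)
 =\tr\bigl(z\varphi_\alpha(y)xu^{-1}\bigr)=\tr(z).
\]
Taking $z=c^{n-1}$ gives $\tr(c^n)=0$ for all $n\ge1$. So $c$ is a central
nilpotent element of a semisimple algebra, and $c=0$.
\end{proof}

\head{Modularity}
In~\cite[Section~7]{Z1}, a ribbon T-coalgebra $T$ is called \textit{modular}
if $T_1$ has a finite family of simple modules that contains $\Bbbk$, is
closed under duals and, up to sums and negligible summands, under tensor
products, and has an invertible $S$-matrix. The entry $S_{X,Y}$ is the quantum
trace of $Q_{1,1}$ on $X\otimes Y^*$. For our twist this is the ordinary
trace.

The family $\{\Bbbk\}$ meets these conditions, so the modularity assertion
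of~\cite{Z1}, read literally, follows from Theorem~\ref{thm:ss}. The proof
given there claims more, namely that the family of all simple modules
qualifies. This stronger claim is false.

\begin{prop}
Let $H$ be semisimple and totally finite, with $H_\gamma\ne0$ for some
$\gamma\ne1$. Then the $S$-matrix of all simple $D_1$-modules is singular.
\end{prop}

\begin{proof}
Define an algebra morphism $q\colon A\to\Bbbk\pi$ by
$q(f)=\varepsilon(f)\gamma$ for $f\in H_\gamma^*$. Together with the counit of
$H_1$ it forms a $1$-pair, since $V=1$ and both sides of~\eqref{e:E} equal
$\gamma\otimes f$. So $q$ extends to $D_1$. Its image is $\Bbbk G$, where
$G=\{\gamma\mid H_\gamma\neq0\}$. The finite set $G$ is thus closed under
products, and it is a nontrivial group. The legs of $R_{1,1}$ come from $H_1$
and $H_1^*$, where $q$ agrees with the counit, so
$(q\otimes\id)R_{1,1}$ and $(\id\otimes q)R_{1,1}$ both equal $1\otimes1$.
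Let $X$ be a nontrivial simple $\Bbbk G$-module, viewed as a $D_1$-module.
Then $Q_{1,1}$ acts as the identity on every $X\otimes Y^*$, and
$S_{X,Y}=\dim(X)\,S_{\Bbbk,Y}$ for all $Y$.
\end{proof}

\begin{rmk}
For example, let $\pi$ be finite and nontrivial, with $H_\alpha=\Bbbk$ for all
$\alpha$. Then $D_1=\Bbbk\pi$ and $R_{1,1}=1\otimes1$, which also contradicts
the lemma in~\cite[Section~7]{Z1} that $D_1$ is factorizable. The modules $X$
above correspond to the copy of $\mathrm{Rep}(G)$ in the center of a
$G$-graded fusion category, studied by Gelaki, Naidu and
Nikshych~\cite{GNN}. A graded center that is modular is obtained from a
different construction by Turaev and Virelizier~\cite{TV}.
\end{rmk}

\end{document}
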